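\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{A short proof of positivity in the quantum $K$-theory of $\IG(2,2n)$}
\author{Claude}
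\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benedetti, Perrin and Xu on the signs of the structure constants in the quantum $K$-theory of $\IG(2,2n)$. The signs are read off from a closed formula, free of cancellation, for the product of any two Schubert classes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $K$-theory ring of a projective homogeneous space has a basis formed by the structure sheaves of Schubert varieties. Brion \cite{Bri02} showed that the sign of a structure constant in this basis depends only on the three codimensions involved. Givental \cite{Giv00} and Lee \cite{Lee04} deformed this ring by means of rational curves. The structure constants of the resulting quantum $K$-theory ring are alternating sums of Euler characteristics on spaces of stable maps, so the definition says nothing about their signs. It was conjectured in \cite{LM06,BM11,BCMP18} that Brion's rule persists, with the quantum parameter counted according to its degree.

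This paper is about the Grassmannian $X=\IG(2,2n)$ of isotropic planes in a symplectic space $(\C^{2n},\omega)$, where $n\geq2$. Its quantum parameter $q$ has degree $2n-1$. We write $\cO^\lambda$ for the class of a Schubert variety $X^\lambda$ in the quantum $K$-theory ring $\QK(X)$, and we give a new proof of the following result.

\begin{thm}[Benedetti--Perrin--Xu \cite{BPX24}]\label{thm:main}
Let $X^\lambda,X^\mu,X^\nu$ be Schubert varieties in $X$ and let $d\geq0$. The coefficient $c$ of $q^d\cO^\nu$ in $\cO^\lambda\star\cO^\mu$ satisfies
$$(-1)^{\codim X^\lambda+\codim X^\mu+\codim X^\nu+d(2n-1)}\,c\geq0.$$
\end{thm}

The proof in \cite{BPX24} studies the curves of each degree joining an arbitrary pair of Schubert varieties. It proves rational connectedness statements case by case, applies theorems of Koll\'ar \cite{Kol86} and Brion, and treats separately two families of pairs for which these statements fail. The conjecture has since been proved for all $G/P$, in equivariant form, by Buch, Chaput, Mihalcea and Perrin \cite{BCMP26}, and for $G/B$ by Yang \cite{Yan26}. These much more general proofs write a structure constant as the Euler characteristic of a boundary ideal on a resolved Gromov--Witten variety, construct a nef and big divisor from a map to a space of quasimaps, and apply a vanishing theorem of Kawamata--Viehweg type.

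For $\IG(2,2n)$ one can do without all of these tools, because the ring can be computed. To state the answer, set $N=2n$ and fix a complete flag $E_\bullet$ with $E_a^\perp=E_{N-a}$. For $\lambda=(i,j)\in\Z^2$ put
$$|\lambda|=i+j,\qquad w(\lambda)=i-j,\qquad k(\lambda)=\lfloor(|\lambda|+1)/N\rfloor,$$
and call $\lambda$ \emph{regular} if $|\lambda|\not\equiv-2\pmod N$. Consider the strip and the triangle
$$\Lambda=\{\lambda\in\Z^2\mid 0\leq w(\lambda)\leq N-2\},\qquad \Lambda_0=\{(i,j)\in\Z^2\mid 0\leq j\leq i\leq N-2\}.$$
For $\lambda=(i,j)\in\Lambda_0$, let $\cO^\lambda$ be the class of the structure sheaf of
$$X^\lambda=\{V\in X\mid V\cap E_{N-1-i}\neq0,\ V\subset E_{N-j}\}.$$
The Schubert varieties of $X$ are the $X^\lambda$ with $\lambda$ regular (see \cite{BKT09}). We extend the notation to all of $\Lambda$ by the rule
$$\cO^{\tau\lambda}=q\,\cO^\lambda,\qquad\text{where }\tau(i,j)=(j+N-1,\,i+1).$$
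For $\lambda,\mu\in\Lambda$, let $\varepsilon_{\lambda\mu}=1$ if $\mu-\lambda$ is $(1,0)$ or $(0,1)$, let $\varepsilon_{\lambda\mu}=-1$ if $\mu-\lambda=(1,1)$ and $0<w(\lambda)<N-2$, and let $\varepsilon_{\lambda\mu}=0$ otherwise. Set $\partial\cO^\lambda=\sum_{\mu\in\Lambda}\varepsilon_{\lambda\mu}\cO^\mu$. Thus
$$\partial\cO^{i,j}=\cO^{i+1,j}+\cO^{i,j+1}-\cO^{i+1,j+1}$$
in the interior of the strip, while $\partial\cO^\lambda$ is a single term on its two edges.

Replacing $(\lambda,\mu)$ by $(\tau\lambda,\tau^{-1}\mu)$ does not change $\cO^\lambda\star\cO^\mu$, and it replaces $w$ by $N-2-w$ for both indices. After making this change and exchanging the factors if necessary, every product of Schubert classes has the form considered in the next theorem. The products for $n=2$ are listed in \eqref{eq:quadric}.

\begin{thm}\label{thm:formula}
Assume $n\geq3$. Let $\lambda,\mu\in\Lambda$ be regular, put $m=w(\lambda)$, and suppose that $m\leq w(\mu)\leq N-2-m$. Set $K=k(\lambda)+k(\mu)$ and
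$$\nu_r=\lambda+\mu+(-\lfloor r/2\rfloor,\lceil r/2\rceil)\qquad\text{for }0\leq r\leq 2m.$$
\begin{enumerate}
\item If $|\lambda|+|\mu|\neq KN-2$, then
$$\cO^\lambda\star\cO^\mu=\sum_{r=0}^{2m}(-1)^rC_r,\qquad C_r=\begin{cases}\cO^{\nu_r}&\text{if }|\nu_r|<(K+1)N-2,\\ \partial\cO^{\nu_r}&\text{otherwise.}\end{cases}$$
\item If $|\lambda|+|\mu|=KN-2$, then
$$\cO^\lambda\star\cO^\mu=\sum_{r\equiv1\bmod 4}\cO^{\nu_r-(1,1)}-\sum_{r\equiv3\bmod 4}\cO^{\nu_r}.$$
\end{enumerate}
Once $\partial$ is expanded, all indices on the right-hand sides are regular.
\end{thm}

Theorem \ref{thm:main} follows by comparing signs with degrees. So do the bound on the powers of $q$, the interval property and the Seidel product formula of \cite{BPX24}.

\begin{cor}\label{cor:more}
The exponents of $q$ in a product of two Schubert classes all lie in $\{0,1\}$ or all lie in $\{1,2\}$. Moreover, $\cO^{n,n}\star\cO^\mu=\cO^{\mu+(n,n)}$ for every Schubert class $\cO^\mu$.
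\end{cor}

Here is the idea of the proof. We use geometry only to multiply by the two classes $h=\cO^{1,0}$ and $e=\cO^{1,1}$. The outcome (Proposition \ref{prop:pieri}) is that $h$ and $e$ act on the rescaled classes $h^{k(\lambda)}\star\cO^\lambda$ by the Pieri rules of the ordinary Grassmannian $\Gr(2,N)$. Products of rescaled classes are therefore governed by a recurrence for polynomials in two variables. Since $h$ turns out to be invertible for $n\geq3$, the rescaling can be undone. This algebra is carried out in Section \ref{sec:plan}. The Gromov--Witten invariants that we need come from a single linear parametrization of curves, given in Section \ref{sec:curves}, and Proposition \ref{prop:pieri} is deduced in Section \ref{sec:pieri}.

In method, the closest earlier work is that of Xu \cite{Xu21} on point--hyperplane incidence varieties (see also Rosset \cite{Ros22}). There too, a rationality statement for special classes leads to a closed product formula with a three-term correction, and then to positivity. The description of curves in $X$ by pairs of polynomials, subject to equations linear in the second one, is taken from \cite{BPX24}. Indexing by a strip goes back to Postnikov \cite{Pos05} and appears in \cite{BCP23,BPX24}. The inversion of the quantum metric by means of lines is as in \cite{BCMP18,BPX24}. The rule for multiplying by $h$ is a compact form of the Chevalley formula of \cite{BPX24}; see \cite{KLNS24,LNSX25} for general results on divisor classes, and \cite{Len00,BM11} for the Pieri rules of Grassmannians. None of these results is assumed here. We rely on the standard facts recalled in Subsections \ref{ss:schubert} and \ref{ss:quantum}, and we work over $\C$.

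\section{Preliminaries and plan of the proof}\label{sec:plan}

After fixing notation, we state the rules for multiplying by $h$ and $e$ and derive from them all the results of the introduction.

\subsection{Schubert varieties}\label{ss:schubert}

Schubert varieties in a flag variety are normal and have rational singularities. The scheme-theoretic intersection of two Schubert varieties for the same Borel subgroup is reduced. If $f$ is a projection between flag varieties of the same group and $Z$ is a Schubert variety, then $f_*[\cO_Z]=[\cO_{f(Z)}]$. For these facts see \cite[Chapters 2 and 3]{BK05}.

The form $\omega$ realizes $X$ as a hyperplane section of $Y=\Gr(2,N)$. For $\lambda\in\Lambda_0$, the conditions defining $X^\lambda$ also define a Schubert variety $Y^\lambda\subset Y$, of codimension $|\lambda|$.

\begin{lemma}\label{lem:section}
Let $\lambda\in\Lambda_0$. If $|\lambda|>N-2$, then $X^\lambda=Y^\lambda$. If $|\lambda|\leq N-2$, then the scheme $X\cap Y^\lambda$ is a reduced divisor in $Y^\lambda$. If $|\lambda|=N-2$, then $\cO^\lambda=\partial\cO^\lambda$.
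\end{lemma}

\begin{proof}
Write $\lambda=(i,j)$, $a=N-1-i$ and $b=N-j$. The points of $Y^\lambda$ are the planes $\langle u,v\rangle$ with $u\in E_a$ and $v\in E_b$. The form $\omega$ has rank $\max(0,N-1-|\lambda|)$ on $E_a\times E_b$, which gives the first claim. When the rank is positive, $X\cap Y^\lambda$ is a Cartier divisor in a normal variety. It has no multiple component, because a non-zero bilinear form is a square-free polynomial in $(u,v)$.

When the rank is one, $\omega(u,v)=0$ means that $u\in E_{a-1}$ or $v\in E_{b-1}$. So $X^\lambda=Y^{i+1,j}$ if $i=j$, and $X^\lambda=Y^{i,j+1}$ if $i=N-2$. Otherwise $X^\lambda$ is the union of these two varieties, whose intersection is $Y^{i+1,j+1}$.
\end{proof}

Each $\tau$-orbit in $\Lambda$ meets $\Lambda_0$ exactly once. Indeed, in the coordinates $(j,i+1)$, an orbit consists of the pairs of consecutive elements of the set $\{j,i+1\}+N\Z$, and just one such pair lies in $[0,N-1]$. We have $|\tau\lambda|=|\lambda|+N$ and $k(\tau\lambda)=k(\lambda)+1$, and $\tau$ preserves the numbers $\varepsilon_{\lambda\mu}$. Put
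$$\ell(\lambda)=|\lambda|-k(\lambda).$$
By Lemma \ref{lem:section},
\begin{equation}\label{eq:degree}
\ell(\tau^d\nu)=\codim X^\nu+d(2n-1)\qquad\text{for }\nu\in\Lambda_0.
\end{equation}

\subsection{Quantum $K$-theory}\label{ss:quantum}

The space of stable maps $M_d=\overline{M}_{0,3}(X,d)$ is an irreducible projective variety with finite quotient singularities, hence with rational singularities \cite{FP97,Tho98,KP01}. For $\gamma\in K(X)$ define a $\Z[[q]]$-linear operator on $K(X)[[q]]$ by
$$T_\gamma(\alpha)=\sum_{d\geq0}q^d\,(\ev_3)_*(\ev_1^*\gamma\cdot\ev_2^*\alpha),$$
where the $d$-th term uses the evaluation maps of $M_d$. The operator $T_1$ represents the quantum metric with respect to the Euler pairing, and the quantum product is defined by
\begin{equation}\label{eq:def}
T_1(\gamma\star\alpha)=T_\gamma(\alpha).
\end{equation}
Expanding $T_1^{-1}$ as a geometric series gives the usual alternating sum for the structure constants. The product is commutative and associative, with unit $1$ \cite{Giv00,Lee04}. We extend it to $R=K(X)\otimes\Q((q))$.

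The following proposition is proved in Section \ref{sec:pieri}. All the exponents of $h$ in it are $0$ or $1$.

\begin{prop}\label{prop:pieri}
Let $\lambda\in\Lambda$ and $\lambda'=\lambda+(1,1)$.
\begin{enumerate}
\item If $\lambda$ is not regular, then $\cO^\lambda=\partial\cO^\lambda$.
\item $h\star\cO^\lambda=\sum_{\mu\in\Lambda}\varepsilon_{\lambda\mu}\,h^{k(\mu)-k(\lambda)}\star\cO^\mu$.
\item $e\star\cO^\lambda=h^{k(\lambda')-k(\lambda)}\star\cO^{\lambda'}$.
\end{enumerate}
\end{prop}

\subsection{Reduction to polynomials in two variables}

In this subsection $n\geq3$, and powers are taken in $R$.

\begin{lemma}\label{lem:unit}
The class $h$ is invertible in $R$.
\end{lemma}

\begin{proof}
Suppose that $h$ lies in a maximal ideal, and apply Proposition \ref{prop:pieri} in the residue field, which has characteristic zero. Part (3) gives $e^n=h\star\cO^{n,n}=0$, so $e=0$. It then gives $\cO^\lambda=e\star\cO^{\lambda-(1,1)}=0$ whenever $|\lambda|$ is $1$ or $-2$.

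Put $a_s=\cO^{s,-s}$ and $b_s=\cO^{s,-s-1}$. Part (2) for $|\lambda|=-1$ reads $a_s+a_{s+1}=0$ for $0\leq s\leq n-2$. As $a_0=1$, we get $a_s=(-1)^s$. Part (1) for $|\lambda|=-2$ reads
$$b_0=0,\qquad b_{s-1}+b_s=a_s\quad(1\leq s\leq n-2),\qquad b_{n-2}=0.$$
Hence $b_s=(-1)^ss$, and the last equation forces $n=2$.
\end{proof}

We may now define $G^\lambda=h^{k(\lambda)}\star\cO^\lambda$ for all $\lambda\in\Lambda$. Parts (2) and (3) of Proposition \ref{prop:pieri} become
\begin{equation}\label{eq:G}
h\star G^\lambda=\sum_{\mu\in\Lambda}\varepsilon_{\lambda\mu}G^\mu,\qquad e\star G^\lambda=G^{\lambda+(1,1)}.
\end{equation}

\begin{lemma}\label{lem:zigzag}
Let $\lambda,\mu\in\Lambda$ with $m=w(\lambda)\leq w(\mu)\leq N-2-m$, and define $\nu_r$ as in Theorem \ref{thm:formula}. Then $G^\lambda\star G^\mu=\sum_{r=0}^{2m}(-1)^rG^{\nu_r}$.
\end{lemma}

\begin{proof}
The class $e$ is invertible, since $e\star G^{-1,-1}=G^{0,0}=1$. Multiplying by a power of $e$, we may assume $\lambda=(m,0)$. The polynomials
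$$g_l=\frac{(1-y)x^{l+1}-(1-x)y^{l+1}}{x-y}=\sum_{r=0}^{2l}(-1)^rx^{l-\lfloor r/2\rfloor}y^{\lceil r/2\rceil}$$
satisfy $g_0=1$, $g_1=x+y-xy$ and $g_{l+1}=(x+y)g_l-xy\,g_{l-1}$. By \eqref{eq:G} we have in the same way $G^{0,0}=1$, $G^{1,0}=h$ and
$$G^{l+1,0}=(h+e)\star G^{l,0}-e\star G^{l-1,0}\qquad(0<l<N-2).$$
For $|a-b|\leq m$ the index $\mu+(a,b)$ lies in $\Lambda$. Set $[x^ay^b]=G^{\mu+(a,b)}$ and extend linearly. For $|a-b|<m$ this index is in the interior of the strip. So if $f$ involves only such monomials, \eqref{eq:G} gives $h\star[f]=[(x+y-xy)f]$ and $e\star[f]=[xyf]$. By induction, $G^{l,0}\star G^\mu=[g_l]$ for all $l\leq m$. The case $l=m$ is the lemma.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:zigzag},
$$\cO^\lambda\star\cO^\mu=\sum_{r=0}^{2m}(-1)^r\,h^{k(\nu_r)-K}\star\cO^{\nu_r}.$$
Regularity of $\lambda$ means that $-1\leq|\lambda|-k(\lambda)N\leq N-3$, and similarly for $\mu$. Also $|\nu_r|-|\lambda|-|\mu|$ is $0$ for $r$ even and $1$ for $r$ odd. Hence $t_r=|\nu_r|-KN$ lies in $[-2,2N-5]$, and the value $-2$ occurs only in case (2).

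(1) If $-1\leq t_r\leq N-3$, then $\nu_r$ is regular and $k(\nu_r)=K$, so the $r$-th term is $(-1)^r\cO^{\nu_r}$. If $N-2\leq t_r\leq2N-5$, then every index $\kappa$ in $\partial\cO^{\nu_r}$ satisfies $N-1\leq|\kappa|-KN\leq2N-3$, so $\kappa$ is regular and $k(\kappa)=K+1$. The $r$-th term is then $(-1)^r\partial\cO^{\nu_r}$. This follows from Proposition \ref{prop:pieri}(1) if $t_r=N-2$, where $k(\nu_r)=K$, and from Proposition \ref{prop:pieri}(2) if $t_r>N-2$, where $k(\nu_r)=K+1$.

(2) Here $|\lambda|\equiv-1\pmod N$, so $m$ is odd. For $r$ odd, \eqref{eq:G} gives
$$G^{\nu_{r-1}}-G^{\nu_r}+G^{\nu_{r+1}}=h\star G^{\nu_r-(1,1)}.$$
We use this for $r=1,5,\dots,2m-1$, which accounts for each even index once, and obtain
$$G^\lambda\star G^\mu=\sum_{r\equiv1\bmod4}h\star G^{\nu_r-(1,1)}-\sum_{r\equiv3\bmod4}G^{\nu_r}.$$
For $r$ odd we have $|\nu_r|=KN-1$. Thus $\nu_r$ and $\nu_r-(1,1)$ are regular, with $k$ equal to $K$ and $K-1$ respectively. It remains to divide by $h^K$.
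\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq3$. Passing to $(\tau\lambda,\tau^{-1}\mu)$ preserves $\ell(\lambda)+\ell(\mu)$, so we may assume that Theorem \ref{thm:formula} applies. Call $\ell(\kappa)-\ell(\lambda)-\ell(\mu)$ the \emph{excess} of a term $\pm\cO^\kappa$. By \eqref{eq:degree}, we must show that the positive terms have even excess and the negative terms have odd excess. The values of $k$ were found in the preceding proof. In case (1), let $\bar r\in\{0,1\}$ be the parity of $r$. The positive terms of $C_r$ have excess $\bar r$, and its negative term, if there is one, has excess $\bar r+1$. In case (2) the positive terms have excess $0$ and the negative terms have excess $1$.

Let $n=2$. The Schubert classes are $1$, $h$, $e=\cO^{2,0}=\cO^{2,1}$ and $\pt=\cO^{2,2}$, of codimensions $0,1,2,3$, and $q$ has degree $3$. We have
\begin{equation}\label{eq:quadric}
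\begin{aligned}
h\star h&=2e-\pt-q+qh,&\quad h\star e&=\pt+q-qh,&\quad h\star\pt&=qh,\\
e\star e&=qh,& e\star\pt&=qe,& \pt\star\pt&=q^2.
\end{aligned}
\end{equation}
The first five products come from Proposition \ref{prop:pieri}, and the last follows from $\pt=h\star e-q+qh$. All signs are as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
For $n=2$ use \eqref{eq:quadric}. Let $n\geq3$ and let $\lambda,\mu\in\Lambda_0$ be regular. The first coordinate of $\lambda+\mu$ is at most $2N-4$. When $w(\lambda)+w(\mu)>N-2$, that of $\tau\lambda+\tau^{-1}\mu$ is smaller still, by $w(\lambda)+w(\mu)-(N-2)$. So every index in the product has first coordinate at most $2N-3$. On $\tau^d\Lambda_0$ with $d\geq3$ the first coordinate is at least $2N-1$, so these powers of $q$ do not occur. Next, $\ell\leq2N-5$ on $\Lambda_0$ and $\ell\geq2N-2$ on $\tau^2\Lambda_0$. As all excesses lie in $[0,2]$, the exponents $0$ and $2$ cannot both occur. The last assertion is Theorem \ref{thm:formula} for $\lambda=(n,n)$.
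\end{proof}

\section{Replacing stable maps by linear equations}\label{sec:curves}

We now compute the operators $T_1$, $T_h$ and $T_e$. Call a dominant morphism $U\to B$ of irreducible varieties \emph{purely transcendental} if the extension $\C(U)/\C(B)$ is. This property is stable under composition. A dominant morphism has it if $U$ is open in the solution set of a system of linear equations parametrized by $B$, because the solutions form a vector bundle where the system has maximal rank.

\begin{lemma}\label{lem:birational}
Let $f_1:A_1\to C$ and $f_2:A_2\to C$ be morphisms of irreducible projective varieties, where $A_1$ and $A_2$ have rational singularities. Suppose that there are purely transcendental morphisms $U\to A_1$ and $U\to A_2$ inducing the same map $U\to C$. Then $(f_1)_*[\cO_{A_1}]=(f_2)_*[\cO_{A_2}]$.
\end{lemma}

\begin{proof}
For suitable $s_1$ and $s_2$, the varieties $A_1\times\bP^{s_1}$ and $A_2\times\bP^{s_2}$ are birational over $C$. The class of the structure sheaf of a common resolution pushes forward to $[\cO_{A_1}]$ and to $[\cO_{A_2}]$.
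\end{proof}

Let $F$ be the flag variety of pairs $L\subset V$ with $\dim L=1$ and $V\in X$, with its projections $\pi:F\to X$ and $p:F\to\bP^{N-1}$.

\begin{prop}\label{prop:gw}
Let $\gamma\in\{1,h,e\}$. Put $E=E_{N-1}$ if $\gamma=e$, and $E=\C^N$ otherwise. For $\alpha\in K(X)$ we have
$$T_\gamma(\alpha)=\gamma\cdot\alpha+q\,\pi_*p^*\big([\cO_{\bP(E)}]\cdot p_*\pi^*\alpha\big)+\chi(\alpha)\,(q^2+q^3+\cdots).$$
\end{prop}

\begin{proof}
The constant term is clear, so fix $d\geq1$. We have $\gamma=[\cO_Z]$, where the Schubert variety $Z$ is $X$, or $\{V\cap E_{N-2}\neq0\}$, or $\{V\subset E_{N-1}\}$. All planes of $Z$ lie in $E$. For $u\in E\setminus0$, the condition that an isotropic plane $\langle u,v\rangle$ belong to $Z$ is one linear equation in $v$, possibly trivial, which is satisfied by $v=u$.

The map $\ev_1:M_d\to X$ is $\Sp_N$-equivariant, so it is a Zariski locally trivial fibration. Its fiber is irreducible with rational singularities because $M_d$ is. The same then holds for $M=\ev_1^{-1}(Z)$, and $[\cO_M]=\ev_1^*\gamma$. Define a smooth projective variety over $X\times X$ by
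$$A=\begin{cases}\{(L,V,V')\in\bP(E)\times X\times X\mid L\subset V\cap V'\}&\text{if }d=1,\\ X\times X&\text{if }d\geq2.\end{cases}$$
By the projection formula and flat base change, it is enough to show that $(\ev_2,\ev_3)_*[\cO_M]$ is the pushforward of $[\cO_A]$. In order to apply Lemma \ref{lem:birational}, we construct purely transcendental morphisms over $X\times X$
$$M\longleftarrow U\longrightarrow B\longrightarrow A.$$

Put $d_1=\lfloor d/2\rfloor$ and $d_2=\lceil d/2\rceil\geq1$. Let $t$ be the coordinate on $\bP^1$, and take $1,0,\infty$ as first, second and third marked points. A nowhere vanishing section $P$ of $\C^N\otimes\cO_{\bP^1}(d_1)$ spans a subbundle $\langle P\rangle\simeq\cO(-d_1)$ of the trivial bundle. Let $\cP$ be the set of such sections for which $P(1)\in E$ and the bundle $P^\perp/\langle P\rangle$ is trivial. Triviality is an open condition on $\bP^1$, so $\cP$ is open in a vector space. Set
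$$B=\{(P,V,V')\in\cP\times X\times X\mid P(0)\in V,\ P(\infty)\in V'\}.$$
This is a bundle over $\cP$ with fiber $\bP^{N-3}\times\bP^{N-3}$. Let $U$ be the variety of pairs $(P,Q)$, where $P\in\cP$ and $Q$ is a section of $\C^N\otimes\cO_{\bP^1}(d_2)$, such that
$$P\wedge Q\text{ vanishes nowhere},\qquad\omega(P,Q)=0,\qquad\langle P(1),Q(1)\rangle\in Z.$$
Such a pair defines a map $f=\langle P,Q\rangle:\bP^1\to X$ of degree $d$. We send it to $f\in M$ and to $(P,f(0),f(\infty))\in B$.

\emph{The map $B\to A$.} If $d=1$, then $\cP=E\setminus0$, and setting $L=\langle P\rangle$ makes $B$ a $\C^\times$-bundle over $A$. If $d\geq2$, the map forgets $P$, on which the conditions are linear or open. We need only check that it is dominant. General planes $V,V'$ contain vectors $u\in V$ and $v\in V'$ outside $E_{N-1}$ with $\omega(u,v)\neq0$. Rescale $v$ so that $u+v\in E_{N-1}$. Then $P=u+t^{d_1}v$ satisfies $P^\perp=\langle P\rangle\oplus\langle u,v\rangle^\perp$, so $(P,V,V')\in B$. In both cases $\cP$ is non-empty and $B$ is irreducible.

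\emph{The map $U\to B$.} The conditions on $Q$ are again linear or open, and we check that the image is dense. Fix $P\in\cP$ and write $P^\perp/\langle P\rangle=W\otimes\cO_{\bP^1}$, where $\dim W=N-2\geq2$. Choosing $V$ and $V'$ amounts to choosing two lines in $W$, and the condition at $t=1$ defines a subspace $W'\subset W$ of codimension at most one. Two general lines have independent generators $z,z'$ with $z+z'\in W'$. The section $z+t^{d_2}z'$ of $W\otimes\cO(d_2)$ vanishes nowhere. It lifts to a section $Q$ of $P^\perp\otimes\cO(d_2)$, because $H^1(\bP^1,\cO(d_2-d_1))=0$. Then $(P,Q)$ is a point of $U$ above $(P,V,V')$.

\emph{The map $U\to M$.} Let $S$ be the tautological subbundle on $X$ and let $\cF=\cO(-d_1)\oplus\cO(-d_2)$. As $d_2-d_1\leq1$, we have $H^1(\bP^1,\cF^\vee\otimes\cF)=0$. Therefore the maps $f:\bP^1\to X$ in $M$ with $f^*S\simeq\cF$ form an open subset, over which the spaces $\Hom(\cF,f^*S)$ form a vector bundle. A point of $U$ is an isomorphism $(P,Q):\cF\to f^*S$ for which $P^\perp/\langle P\rangle$ is trivial. So $U$ is open in this vector bundle, and we have just seen that it is non-empty. Hence $U$ is irreducible, and all three maps are purely transcendental.
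\end{proof}

\section{Chevalley and Pieri formulas}\label{sec:pieri}

We first prove Proposition \ref{prop:pieri} at $q=0$. We then check that the quantum corrections supply exactly the terms indexed outside $\Lambda_0$.

\subsection{Classical formulas}

Koszul complexes give $h=1-[\det S]$ and $e=1-[S]+[\det S]$. We use the same letters for the classes on $Y$ defined by these expressions.

\begin{lemma}\label{lem:classical}
For $\lambda\in\Lambda_0$, formulas \emph{(2)} and \emph{(3)} of Proposition \ref{prop:pieri} hold for the ordinary product of $K(X)$, provided that the terms indexed outside $\Lambda_0$ are omitted.
\end{lemma}

\begin{proof}
Write $\lambda=(i,j)$, $a=N-1-i$ and $b=N-j$. The variety
$$\tY^{i,j}=\{(L,V)\in\bP(E_a)\times Y\mid L\subset V\subset E_b\}$$
is a projective bundle over $\bP(E_a)$ and a resolution of $Y^\lambda$. The bundle maps $L\to E_a/E_{a-1}$ and $V/L\to E_b/E_{b-1}$ vanish on the divisors $\tY^{i+1,j}$ and $\tY^{i,j+1}$, which meet transversally along $\tY^{i+1,j+1}$. These three loci thus have classes $x=1-[L]$, $y=1-[V/L]$ and $xy$. On the other hand, $h$ and $e$ pull back to $x+y-xy$ and $xy$. If $i=N-2$, the loci with first index $i+1$ are empty. If $i=j$, then $\tY^{i,j+1}$ is a $\bP^1$-bundle over $Y^{i+1,j+1}$, which may be empty, so $y-xy$ pushes forward to zero. In all cases we obtain, in the Grothendieck group of coherent sheaves on $Y^\lambda$,
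$$h\cdot[\cO_{Y^\lambda}]=\sum_{\mu\in\Lambda_0}\varepsilon_{\lambda\mu}[\cO_{Y^\mu}],\qquad e\cdot[\cO_{Y^\lambda}]=[\cO_{Y^{\lambda'}}],$$
where the last class is zero if $\lambda'\notin\Lambda_0$.

If $k(\lambda)=1$, then $Y^\lambda\subset X$, and we push these identities forward to $X$. If $k(\lambda)=0$, we push them forward to $Y$ and restrict to $X$. By Lemma \ref{lem:section} and the self-intersection formula for the divisor $X\subset Y$, the class $[\cO_{Y^\mu}]$ restricts to $h^{k(\mu)}\cdot\cO^\mu$.
\end{proof}

\subsection{Quantum formulas}

For $0\leq j\leq N-1$ put $\xi_j=[\cO_{\bP(E_{N-j})}]\in K(\bP^{N-1})$ and $\theta_j=\pi_*p^*\xi_j$. The latter is the class of $\{V\in X\mid V\cap E_{N-j}\neq0\}$, so
$$\theta_0=\theta_1=1,\qquad\theta_j=\cO^{j-1,0}\quad\text{and}\quad q\theta_j=\cO^{N-1,j}\quad\text{for }j\geq1.$$

Let $\lambda=(i,j)\in\Lambda_0$. We claim that $p_*\pi^*\cO^\lambda=\xi_j$, except at the corner $\lambda_\circ=(N-2,0)$, where we get $\xi_1$. Indeed, let $\lambda$ be regular and let $v\in E_{N-j}$ be general. Then $v^\perp\cap E_{N-1-i}\neq0$: this is clear if $i<N-2$, and if $i=N-2$ we have $j\geq1$ and $v\in E_1^\perp$. So the planes of $X^\lambda$ sweep out $E_{N-j}$, which proves the claim for regular $\lambda$. For the other indices it follows from $\cO^\lambda=\partial\cO^\lambda$. The same relation shows that $\chi(\cO^\lambda)=1$ on all of $\Lambda_0$.

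Consequently, the operator $\Pi=1-q\,\pi_*p^*p_*\pi^*$ satisfies
\begin{equation}\label{eq:Pi}
\cO^\lambda=\Pi(\cO^\lambda)+q\theta_j\qquad\text{for all }\lambda=(i,j)\in\Lambda_0.
\end{equation}
In particular $\Pi(\theta_j)=\theta_j-q$, whence $\Pi(q\theta_j+q^2+q^3+\cdots)=q\theta_j$ for every $j$. Now apply $\Pi$ to Proposition \ref{prop:gw} with $\alpha=\cO^\lambda$. For $\gamma=1$ we find $\Pi T_1(\cO^\lambda)=\Pi(\cO^\lambda)+q\theta_j=\cO^\lambda$, so $\Pi=T_1^{-1}$. By \eqref{eq:def}, the cases $\gamma=h$ and $\gamma=e$ then give
\begin{align}
h\star\cO^\lambda&=\Pi(h\cdot\cO^\lambda)+q\theta_j&&\text{for }\lambda\in\Lambda_0,\label{eq:h}\\
e\star\cO^\lambda&=\Pi(e\cdot\cO^\lambda)+q\theta_{j+1}&&\text{for }\lambda\in\Lambda_0\setminus\{\lambda_\circ\}.\label{eq:e}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:pieri}]
All three statements are invariant under $\tau$, so we take $\lambda=(i,j)\in\Lambda_0$. Part (1) is contained in Lemma \ref{lem:section}.

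Assume $\lambda\neq\lambda_\circ$. Let $\mu=(\mu_1,\mu_2)\in\Lambda$ be one of $\lambda+(1,0)$, $\lambda+(0,1)$ and $\lambda'$, and put $s=k(\mu)-k(\lambda)\in\{0,1\}$. Then
$$h^s\star\cO^\mu-q\theta_{\mu_2}=\begin{cases}\Pi(h^s\cdot\cO^\mu)&\text{if }\mu\in\Lambda_0,\\0&\text{otherwise.}\end{cases}$$
The first case is \eqref{eq:Pi} or \eqref{eq:h}. In the second, $\mu_1=N-1$, so $\cO^\mu=q\theta_{\mu_2}$. Moreover $i=N-2$ and $j\geq1$, so $N-1\leq|\lambda|<|\mu|\leq2N-2$ and $s=0$. Applying $\Pi$ to Lemma \ref{lem:classical} therefore gives
\begin{align*}
\Pi(h\cdot\cO^\lambda)&=\sum_{\mu\in\Lambda}\varepsilon_{\lambda\mu}\big(h^{k(\mu)-k(\lambda)}\star\cO^\mu-q\theta_{\mu_2}\big),\\
\Pi(e\cdot\cO^\lambda)&=h^{k(\lambda')-k(\lambda)}\star\cO^{\lambda'}-q\theta_{j+1}.
\end{align*}
Since $w(\lambda)<N-2$, we have $\sum_\mu\varepsilon_{\lambda\mu}\theta_{\mu_2}=\theta_j$. Substituting in \eqref{eq:h} and \eqref{eq:e} proves (2) and (3).

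Finally, $\cO^{\lambda_\circ}=\cO^{N-2,1}$ by (1). Multiplying this equality by $h$ gives (2) for $\lambda_\circ$. Multiplying it by $e$ gives $e\star\cO^{\lambda_\circ}=\cO^{N-1,2}=qh=h\star\cO^{N-1,1}$, which is (3).
\end{proof}

\end{document}
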